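# No-gap second-order conditions for elliptic optimal control with pointwise state constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study semilinear elliptic control problems in dimensions two and three with a state constraint $y\ge\psi$ imposed at every point. We show that the term missing from the classical second-order condition is
$$\int \frac{|\nabla z|^2}{\Delta(\bar y-\psi)}\,d\mu ,$$
where $z$ is the linearized state and $\mu$ is the multiplier. With this term we obtain necessary and sufficient conditions for an arbitrary active set. There is no gap between them unless an explicit set of highly degenerate contact points has positive capacity. A sign condition on the data makes that set empty, and an example shows that the exception is real. We also obtain directional differentiability for the plate obstacle problem under the same condition, and a counterexample without it.

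## 1. The problem and previous results

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded domain that is convex or $C^{1,1}$. We consider
$$
\min\ J(u)=\int_\Omega L(x,y_u)\,dx+\frac\nu2\|u\|_{L^2}^2
\quad\text{subject to}\quad \alpha\le u\le\beta,\quad y_u\ge\psi\ \text{ in }\overline\Omega ,
\tag{P}
$$
where $y_u\in V=H^2(\Omega)\cap H^1_0(\Omega)$ solves $-\Delta y+\varphi(y)=u$. We assume the following.

- $\nu>0$, and $\alpha\le\beta$ are measurable and may be infinite.
- $\psi\in C(\overline\Omega)\cap C^4(\Omega)$, and $\psi<0$ on $\partial\Omega$.
- $\varphi\in C^1(\mathbb R)$ is nondecreasing. $L$ is a Carathéodory function, $C^1$ in $y$, with $L(\cdot,0)\in L^1$ and $L_y(\cdot,0)\in L^\infty$.
- $\varphi'$ and $L_y(x,\cdot)$ are Lipschitz on bounded sets, uniformly in $x$, and have one-sided derivatives everywhere.

We write $\varphi''(s;\tau)=\tau\lim_{t\downarrow0}(\varphi'(s+t\tau)-\varphi'(s))/t$, and define $L''(x,s;\tau)$ in the same way.

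Second-order conditions have *no gap* if the necessary and the sufficient condition differ only in the strictness of an inequality. For control constraints, such conditions follow from polyhedricity (Bonnans [2]). Clason, Nhu and Rösch [11, 12] obtained them for a nonsmooth quasilinear equation, under hypotheses on level sets of the state. As they explain, the general source of a gap is the "sigma-term", which polyhedricity removes. Pointwise state constraints are the basic case in which it does not vanish. The best results known to me for that case are these.

- **Sufficient conditions.** Casas, de los Reyes and Tröltzsch [8] proved that positivity of the Hessian of the Lagrangian on the critical cone is sufficient. See [7, 9] for recent parabolic results.
- **Necessary conditions.** These contain an additional term, defined through second-order tangent sets, which goes back to Kawasaki [16]. See Kien, Nhu and Rösch [17].
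- **Conditions without gap.** These are known for finitely many constrained points [6], for ODEs with finitely many junction points [3], and in semi-infinite programming with smooth nondegenerate contact manifolds [4].
- **Abstract theory.** Christof and Wachsmuth [10] give no-gap conditions through a curvature functional defined as an infimum over sequences. It has to be evaluated for each constraint set.

We evaluate this curvature for the state constraint in (P), with no smoothness assumption on the active set.

## 2. Results

Let $\bar u$ be feasible with state $\bar y$. Put $w=\bar y-\psi$ and $Z=\{w=0\}$, a compact subset of $\Omega$. We assume that the control bounds, if present, are inactive near $Z$:
$$
\alpha+c\le\bar u\le\beta-c\quad\text{a.e. in a neighbourhood of }Z,\text{ for some }c>0. \tag{S}
$$
Control bounds active on $Z$ are not treated here.

We call $\bar u$ a *KKT point* if there are a measure $\mu\ge0$ with support $S\subset Z$ and $p\in L^2(\Omega)$ such that
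$$
\int_\Omega p\,(-\Delta z+\varphi'(\bar y)z)\,dx=\int_\Omega L_y(x,\bar y)z\,dx-\int z\,d\mu\qquad(z\in V),\tag{1}
$$
and $\lambda=p+\nu\bar u$ satisfies $\lambda\ge0$ a.e. on $\{\bar u<\beta\}$ and $\lambda\le0$ a.e. on $\{\bar u>\alpha\}$. Under (S), every local minimizer is a KKT point (Section 7).

Let $z_h\in V$ solve $-\Delta z+\varphi'(\bar y)z=h$. Let $\mathcal K$ be the cone of $H^2$ functions with $z\ge0$ on $Z$ and $z=0$ on $S$. The usual critical cone is
$$
\mathcal C=\{h\in L^2:\ z_h\in\mathcal K,\ \ \lambda h=0,\ \ h\ge0\text{ on }\{\bar u=\alpha\},\ \ h\le0\text{ on }\{\bar u=\beta\}\}.
$$

A set is *polar* if its $H^1$-capacity is zero, and "q.e." means outside a polar set. For $z\in H^2$, $\nabla z(x)$ is the limit of the averages of $\nabla z$ over $B_r(x)$, which exists q.e.

We will show that $\mu$ does not charge polar sets, and that $w$ has a second-order Taylor expansion at every point of $Z$. Thus $\Delta w\ge0$ is defined pointwise on $Z$. With $0/0=0$ and $a/0=\infty$ for $a>0$, set
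$$
\sigma(z)=\int\frac{|\nabla z|^2}{\Delta w}\,d\mu\in[0,\infty],
$$
$$
Q(h)=\nu\|h\|_{L^2}^2+\int_\Omega\big[L''(x,\bar y;z_h)-p\,\varphi''(\bar y;z_h)\big]dx+\sigma(z_h).
$$

A set $P$ is *tangent at $x$* to a linear subspace $\Pi$ if $\operatorname{dist}(x'-x,\Pi)=o(|x'-x|)$ as $x'\to x$ in $P$. The *flat set* $G$ consists of the points $x\in S$ at which all three of the following hold:
$$
w(x')=O(|x'-x|^4),\qquad \mu(B_r(x))=o(r^d),\qquad S\text{ is tangent at $x$ to a hyperplane}.
$$

**Theorem 1.** *Let $\bar u$ be a KKT point satisfying* (S).

**(a)** *If $Q>0$ on $\mathcal C\setminus\{0\}$, then for some $c>0$,*
$$J(u)\ge J(\bar u)+\tfrac c2\|u-\bar u\|_{L^2}^2\tag{2}$$
*for all feasible $u$ in an $L^2$-neighbourhood of $\bar u$.*

**(b)** *Suppose (2) holds with some $c\ge0$ for all feasible $u$ with $\|u-\bar u\|_{L^\infty}$ small. Then $Q(h)\ge c\|h\|_{L^2}^2$ for every $h\in\mathcal C$ with $\nabla z_h=0$ q.e. on $G$.*

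**(c)** *Hence, if $G$ is polar, there is no gap:*
$$
\text{local optimality}\ \Longrightarrow\ Q\ge0\text{ on }\mathcal C,\qquad
\text{quadratic growth}\ \Longleftrightarrow\ Q>0\text{ on }\mathcal C\setminus\{0\}.
$$

**(d)** *Suppose $\varphi\in C^2$ or $\psi$ is constant. Then $G=\emptyset$ provided that, a.e. near $Z$,*
$$
\mathcal E(\psi):=L_y(\cdot,\psi)+\nu(-\Delta+\varphi'(\psi))(-\Delta\psi+\varphi(\psi))\ge c>0 .
$$

The condition in (d) says that $\psi$ is a strict supersolution of the unconstrained Euler–Lagrange equation. It is the analogue of the standard assumption $\Delta\psi<0$ in the obstacle problem.

Section 9 shows that the necessary condition is false without $\sigma$, and that (c) is false without a condition on $G$.

Theorem 1 also covers the equation $-\operatorname{div}[(b+a(y))\nabla y]=u$ of [11] when $b$ and the state bound are constant and the cost is as in (P). The substitution $\tilde y=by+\int_0^ya$ turns it into $-\Delta\tilde y=u$ and preserves our assumptions on $L$. In this case the level-set hypotheses of [11, 12] are not needed.

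The core of the paper is the following local statement. Let $\omega\subset\mathbb R^d$ be bounded and open. Let $w\in H^2_{\rm loc}(\omega)$ be nonnegative with compact zero set $Z\subset\omega$, and suppose
$$
\Delta^2w=\mu+f\ \text{ in }\omega,\qquad \mu\ge0,\qquad S=\operatorname{supp}\mu\subset Z,\qquad f\in L^\infty(\omega).\tag{3}
$$
Define $\mathcal K$, $\sigma$ and $G$ as above. For $t>0$ let
$$
q_t(z)=\frac2t\int z\,d\mu\quad\text{if }w+tz\ge0,\qquad q_t(z)=\infty\quad\text{otherwise}.
$$

**Theorem 2.** **(a)** *If $t_n\downarrow0$, $z_n\rightharpoonup z$ in $H^2(\omega)$ and $\liminf q_{t_n}(z_n)<\infty$, then $z\in\mathcal K$ and $\sigma(z)\le\liminf q_{t_n}(z_n)$.*

**(b)** *Let $z\in\mathcal K$ have compact support in $\omega$, with $\sigma(z)<\infty$ and $\nabla z=0$ q.e. on $G$. Then there are $z_t\in C_c^\infty(\omega)$ such that, as $t\downarrow0$,*
$$z_t\to z\text{ in }H^2,\qquad t\|z_t\|_{C^2}\to0,\qquad q_t(z_t)\to\sigma(z).$$

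For the second application, let $V$ be either $H^2_0(\Omega)$ or $H^2(\Omega)\cap H_0^1(\Omega)$. Put $\|y\|_V^2=\|\Delta y\|_{L^2}^2+\kappa\|y\|_{L^2}^2$ with $\kappa\ge0$. For $g\in V^*$ let $Y(g)$ minimize $\frac12\|y\|_V^2-\langle g,y\rangle$ over $\{y\in V:y\ge\psi\}$. This includes the clamped plate above an obstacle and the linear-quadratic state-constrained problem.

The analogous map for the second-order obstacle problem is always directionally differentiable (Mignot [18]). For plates, differentiability was known under additional conditions that give polyhedricity (Rao and Sokołowski [19]). If $g\in L^\infty$, then $w=Y(g)-\psi$ satisfies (3) near $Z$, with $f=g-\kappa Y(g)-\Delta^2\psi$.

**Theorem 3.** **(a)** *Let $g\in L^\infty(\Omega)$ and let $G$ be polar, as is the case if $g-\kappa\psi-\Delta^2\psi\le-c<0$ near $Z$. Then $Y:V^*\to V$ is directionally differentiable at $g$, and $Y'(g;h)$ is the unique minimizer of*
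$$\tfrac12\|z\|_V^2+\tfrac12\sigma(z)-\langle h,z\rangle\quad\text{over }\mathcal K\cap V.\tag{4}$$

**(b)** *For $d=2$ and $\kappa=0$ there are a $C^\infty$ obstacle and a Lipschitz load at which $Y$ is not directionally differentiable.*

## 3. Tools from potential theory

We use standard facts about capacity from [1].

**(T1)** *For a finite measure $m\ge0$ and q.e. $x$, we have $\int_0^1r^{1-d}m(B_r(x))\,dr<\infty$, and hence $m(B_r(x))=o(r^{d-2})$.*

This says that the Newtonian or logarithmic potential of $m$ is finite q.e.

**(T2)** *A function $z\in H^2$ is classically differentiable at q.e. $x$, with gradient $\nabla z(x)$.*

Indeed, let $a_r$ be the average of $\nabla z$ over $B_r(x)$. The Sobolev and Poincaré inequalities give
$$\sup_{B_r(x)}|z-z(x)-a_r\cdot(\cdot-x)|\le Cr^{2-d/2}\|D^2z\|_{L^2(B_r(x))}.$$
By (T1), the right side is $o(r)$ for q.e. $x$.

**(T3)** *A set $P$ that is tangent at each of its points to some $(d-2)$-dimensional subspace is polar.*

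To see this, let $\Pi$ range over a countable dense family of such subspaces, and let $j\in\mathbb N$. Then $P$ is the union of the sets
$$\{x\in P:\ \operatorname{dist}(x'-x,\Pi)\le\tfrac12|x'-x|\text{ for all }x'\in P\cap B_{1/j}(x)\}.$$
Any piece of such a set of diameter less than $1/j$ is a Lipschitz graph over a subset of $\Pi$. So $P$ has $\sigma$-finite $\mathcal H^{d-2}$-measure and is polar.

**(T4) Hedberg's synthesis theorem** ([15]; we use the multiplier form in [1, Theorem 9.1.3]). *Let $E\subset\mathbb R^d$ be closed and $z\in H^2(\mathbb R^d)$, with $z=0$ on $E$ and $\nabla z=0$ q.e. on $E$. Then there are $\eta_k\in C_c^\infty(\mathbb R^d\setminus E)$ with $0\le\eta_k\le1$ and $\eta_kz\to z$ in $H^2$.*

## 4. Regularity near the contact set

Sections 4–6 are in the setting (3). The $C^{1,1}$ bound below, and continuity of the Hessian for $d=2$, go back to Frehse [14] and Caffarelli and Friedman [5]. We use their potential-theoretic approach. We also need continuity at $\mu$-almost every point when $d=3$.

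**Lemma 1.** *Assume (3), but only with $f\in L^2(\omega)$. Then $w$ has a second-order Taylor expansion at every $x\in\omega$. Its Hessian $H(x)$ is locally bounded and represents $D^2w$. Moreover:*

1. *There are $\theta\in(0,1)$ and $C$, depending only on $d$, such that for balls $B_r\Subset\omega$ centred on $Z$,*
$$\sup_{B_{\theta r}}|H|\le C\Big(r^{-2-d}\int_{B_r}w\,dx+r^{2-d/2}\|f\|_{L^2(B_r)}\Big).\tag{5}$$
2. *$H$ is positive semidefinite on $Z$ and continuous at each $x\in Z$ with $\operatorname{rank}H(x)\le1$. The remaining points of $Z$ form a polar set.*

*Proof.* Off $Z$ we have $w\in H^4_{\rm loc}\subset C^2$. Near a point $x_0\in Z$, replace $w$ by $r^{-2}w(x_0+r\,\cdot)$, so that $x_0=0$ and $r=1$.

Let $\Phi$ be the fundamental solution of $\Delta^2$. With $e=x/|x|$, it and the comparison kernel $k$ are given by
$$
\begin{array}{llll}
d=2:&8\pi\Phi=|x|^2\log|x|,&k=\log(1/|x|),&-8\pi D^2\Phi=(2k-1)I-2e\otimes e,\\[2pt]
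d=3:&8\pi\Phi=-|x|,&k=1/|x|,&-8\pi D^2\Phi=k\,(I-e\otimes e).
\end{array}
$$
Put $\rho_0=\frac12\exp(-3)$. On $B_{2\rho_0}$, $\Phi$ is concave and
$$|D^2\Phi|\le Ck,\qquad -\operatorname{tr}_\Pi D^2\Phi\ge ck\quad\text{for every hyperplane }\Pi,$$
where $\operatorname{tr}_\Pi$ is the trace of the restriction to $\Pi$.

For $\rho\le\rho_0$ let $\mu_\rho=\mu|_{B_\rho}$, $U=k*\mu_\rho$ and $R=w-\Phi*\mu_\rho$. Then $\Delta^2R=f$ in $B_\rho$, so $R\in C^2(B_\rho)$.

At $x\in Z\cap B_\rho$, the symmetric second difference quotients of $w$ are nonnegative. Those of $\Phi$ are nonpositive. Sum over an orthonormal basis of $\Pi$ and apply Fatou's lemma to get
$$cU(x)\le\operatorname{tr}_\Pi D^2R(x)\qquad(x\in Z\cap B_\rho).\tag{6}$$
For $x\in B_{\rho/2}$ let $x'$ be a nearest point of $Z$. Then $|x'|\le2|x|$, and $|x'-y|\le2|x-y|$ for all $y\in Z$. Hence
$$U(x)\le2U(x').\tag{7}$$
It follows that $\sup_{B_{\rho/4}}U\le C\sup_{B_{\rho/2}}|D^2R|$.

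For $a,h\in B_{2\rho_0}$ with $a\ne0$,
$$|\Phi(a+h)-\Phi(a)-\nabla\Phi(a)\cdot h|\le C|h|^2k(a).$$
This follows from Taylor's formula if $|h|\le|a|/2$, and by estimating the three terms separately otherwise. By dominated convergence, $w$ has a second-order expansion at every point of $B_{\rho/4}$, with
$$H=D^2R+D^2\Phi*\mu_\rho,\qquad |H-D^2R|\le CU.\tag{8}$$
This function is also the distributional Hessian.

Take $\rho=\rho_0$ and put $N=\|w\|_{L^1(B_1)}+\|f\|_{L^2(B_1)}$. Testing (3) with a cutoff gives $\mu(B_\rho)\le CN$. So $\|R\|_{L^1(B_\rho)}\le CN$, and interior estimates give $|D^2R|\le CN$ on $B_{\rho/2}$. This proves (5).

Points of $Z$ minimize $w$, so $H\ge0$ there. Suppose $\operatorname{rank}H(0)\le1$, and choose a hyperplane $\Pi\subset\ker H(0)$. By (8), $\operatorname{tr}_\Pi D^2R(0)\le CU(0)$. Then (6) and (7) give $\limsup_{x\to0}U(x)\le CU(0)$. Therefore
$$\limsup_{x\to0}|H(x)-H(0)|\le C\int_{B_\rho}k\,d\mu ,$$
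with $C$ independent of $\rho$. Letting $\rho\to0$ proves continuity.

Finally, the Taylor expansion shows that $Z$ is tangent to $\ker H(x)$ at each $x\in Z$. By (T3), the points of rank at least two form a polar set. ∎

We write $F=\operatorname{tr}H$. This is the pointwise value of $\Delta w$ used in $\sigma$.

**Lemma 2.** *Suppose $|H|,|F|\le M$ on an open set $O\subset\omega$. For $\eta\in H^1$ with compact support in $O$, put $A(\eta)=M\|\nabla\eta\|_{L^2}^2+\|f\|_{L^\infty}\|\eta\|_{L^2}^2$. Then*
$$\int\eta^2d\mu\le CA(\eta),\qquad\int\eta^2|D^3w|^2dx\le CMA(\eta).\tag{9}$$
*In particular, $\mu$ does not charge polar sets.*

*Proof.* First let $\eta$ be smooth, and denote mollification by a subscript $\varepsilon$. Test $\Delta F_\varepsilon=\mu_\varepsilon+f_\varepsilon$ with $\eta^2(F_\varepsilon+M)\ge0$. Young's inequality gives
$$\int\eta^2|\nabla F_\varepsilon|^2\le CMA(\eta).$$
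Testing with $\eta^2$ then gives the first inequality.

For $v=\partial_iw_\varepsilon$, integration by parts gives
$$\int\eta^2|D^2v|^2=\int\eta^2(\Delta v)^2+2\int\eta\big(\Delta v\,\nabla\eta\cdot\nabla v-D^2v[\nabla\eta,\nabla v]\big).$$
Since $\Delta v=\partial_iF_\varepsilon$ and $|\nabla v|\le M$, the second inequality follows.

The first inequality implies $\mu(E)\le C\operatorname{cap}(E)$ for compact $E$. Both inequalities now extend to $H^1$ by density. ∎

Consequently, at $\mu$-almost every point, $H$ is continuous and has rank at most one.

## 5. The lower bound and the degenerate points

**Proof of Theorem 2(a).** Pass to a subsequence along which $q_{t_n}(z_n)$ converges to its limit inferior. Since $z_n\to z$ locally uniformly, we get $z\ge0$ on $Z$ and $\int z\,d\mu=0$. So $z\in\mathcal K$.

Let $X\in C_c^\infty(\omega;\mathbb R^d)$. Evaluating $w+t_nz_n\ge0$ at $x-t_nX(x)$ gives
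$$
\frac12q_{t_n}(z_n)\ge\int\frac{z_n(x)-z_n(x-t_nX)}{t_n}\,d\mu-\int\frac{w(x-t_nX)}{t_n^2}\,d\mu .
$$
The first integrand equals $\int_0^1X\cdot\nabla z_n(x-st_nX)\,ds$. It is bounded in $H^1$ and converges to $X\cdot\nabla z$ in $L^2$, hence weakly in $H^1$. By (9), its $\mu$-integral converges. The second integrand converges boundedly to $\frac12H[X,X]$ on $S$. As $H\le FI$ on $Z$, we obtain
$$\lim q_{t_n}(z_n)\ge\int\big(2X\cdot\nabla z-F|X|^2\big)\,d\mu .$$
By density this holds for all $X\in L^2(\mu;\mathbb R^d)$. For $X=\nabla z/(F+\varepsilon)$, the right side is at least $\int|\nabla z|^2/(F+\varepsilon)\,d\mu$. Let $\varepsilon\downarrow0$. ∎

If $\sigma(z)<\infty$, then $\nabla z=0$ holds $\mu$-a.e. on $\{F=0\}$. To apply (T4) we need this quasi-everywhere on $S\cap\{F=0\}$. The next lemma shows that $G$ is the only obstruction.

**Lemma 3.** **(i)** *If $z\in\mathcal K$ and $\sigma(z)<\infty$, then $\nabla z=0$ q.e. on $(S\cap\{F=0\})\setminus G$.*

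**(ii)** *If $f\le-c<0$ a.e. near $x$, then $x\notin G$.*

*Proof.* Suppose $0\in S$ and $F(0)=0$. Then $H(0)=0$, and $H$ is continuous at $0$. Integrating $\Delta F=\mu+f$ and $\Delta w=F$ radially, we find for the spherical means and a.e. small $r$ that
$$
\overline F(r)=c_d\int_0^rs^{1-d}\Big(\mu(B_s)+\int_{B_s}f\,dx\Big)ds,\qquad
\overline w(r)=c_d\int_0^rs^{1-d}\int_{B_s}F\,dx\,ds,\tag{10}
$$
with $c_d>0$. If $\mu(B_s)=o(s^d)$ and $f\le-c$ near $0$, these formulas give $\overline w(r)<0$ for small $r$. This is impossible, which proves (ii).

For (i), consider the finite measure
$$m=\frac{|\nabla z|^2}F\,\mu+|D^2z|^2dx.$$
Take a point of $S\cap\{F=0\}$, say $0$, at which (T1) holds for $m$, (T2) holds for $z$, and $\nabla z(0)\ne0$. It suffices to show $0\in G$. Since $z=0$ on $S$, the set $S$ is tangent at $0$ to $\nabla z(0)^\perp$.

Put $N(r)=\sup_{B_r}|H|+r^2$, and let $a_r$ be the average of $\nabla z$ over $B_{2r}$. Apply (9) to a cutoff times $\nabla z-a_r$ and use Poincaré's inequality:
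$$\int_{B_r}|\nabla z-a_r|^2d\mu\le CN(2r)\int_{B_{2r}}|D^2z|^2dx .$$
Also $\int_{B_r}|\nabla z|^2d\mu\le CN(r)\,m(B_r)$. Since $a_r\to\nabla z(0)\ne0$, for small $r$ we get
$$\mu(B_r)\le CN(2r)\,m(B_{2r}).\tag{11}$$
Combining (5), (10) and (11) yields
$$N(\theta r)\le C\int_0^rs^{1-d}\mu(B_s)\,ds+Cr^2\le CN(2r)\int_0^rs^{1-d}m(B_{2s})\,ds+Cr^2 .$$
The last integral tends to zero with $r$, by (T1). So $b(r)=N(r)/r^2$ satisfies $b(\theta r)\le\frac12b(2r)+C$ for small $r$. Iterating shows that $b$ is bounded near $0$.

Hence $w=O(|x|^4)$. By (11) and (T1), $\mu(B_r)\le Cr^2m(B_{2r})=o(r^d)$. Thus $0\in G$. ∎

## 6. Recovery sequences

Define
$$\sigma^+(z)=\inf\Big\{\limsup_{t\downarrow0}\big(q_t(z_t)+t\|z_t\|_{C^2}\big):\ z_t\in C_c^\infty(\omega),\ z_t\to z\text{ in }H^2\Big\}.$$
By a diagonal argument, the infimum is attained and $\sigma^+$ is lower semicontinuous on $H^2_0(\omega)$. In view of Theorem 2(a), part (b) follows once we show $\sigma^+(z)\le\sigma(z)$.

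Call $z$ *tame* if $z=X\cdot\nabla w+v$, where

- $X$ is a Lipschitz vector field with compact support in $\omega$, and $X\cdot\nabla w\in H^2$;
- $v\in C_c^\infty(\omega\setminus S)$, and $v\ge0$ in a neighbourhood of $Z$.

Sums of tame functions are tame. We first treat tame functions and then approximate by them.

**Lemma 4.** *If $z$ is tame, then $\sigma^+(z)\le\sigma(z)$.*

*Proof.* The function $g=X\cdot\nabla w$ is Lipschitz, and $\nabla g=HX+(DX)^T\nabla w$ a.e. Let $o_\delta(x)$ be the essential oscillation of $\nabla g$ on $B_\delta(x)$.

Recall that $\nabla w=0$ on $Z$. At $\mu$-almost every point, $H$ is continuous and has rank at most one. At such points $o_\delta\to0$ as $\delta\to0$, $\nabla z=HX$, and $|HX|^2=F\,H[X,X]$. Therefore
$$\sigma(z)=\int H[X,X]\,d\mu.$$

Fix $\Lambda>0$ and a small $\delta>0$. Let $g_t$ be the mollification of $g$ with an even kernel at scale $\Lambda t$. For small $t$,
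$$|g_t-g|\le\Lambda t\,o_\delta,\qquad t\|g_t\|_{C^2}\le C/\Lambda+Ct .$$
Expanding $0\le w(x+tX(x))$ by Taylor's formula then gives $w+tg_t\ge-\frac12t^2e_\delta$, where
$$e_\delta(x)=\sup_{x'\in B_\delta(x)}\big|H(x')[X(x),X(x)]\big|+2\Lambda\,o_\delta(x).$$

Let $\ell_\delta\in C_c^\infty(\omega)$ be the mollification at scale $\delta$ of $x\mapsto\sup_{B_\delta(x)}e_\delta$. Then $\ell_\delta\ge e_\delta$. As $\delta\to0$, the functions $\ell_\delta$ stay bounded and converge to $H[X,X]$ $\mu$-a.e.

Set $z_t=g_t+v+\frac12t\ell_\delta$, so that $z_t\to z$ in $H^2$. Near $Z$ we have $w+tz_t\ge tv\ge0$. On the rest of the support of $z_t$, the function $w$ has a positive lower bound independent of $t$. So $w+tz_t\ge0$ for small $t$. Since $g=v=0$ on $S$,
$$\sigma^+(z)\le\int(\ell_\delta+2\Lambda o_\delta)\,d\mu+C/\Lambda .$$
Let $\delta\to0$ and then $\Lambda\to\infty$. ∎

We will use the following observation twice.

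**(O)** *If $v_0\in\mathcal K$ has compact support in an open set $O'\subset\omega\setminus S$, then $v_0$ is an $H^2$-limit of tame functions supported in $O'$.*

Indeed, take $0\le\chi\in C_c^\infty(O')$ with $\chi=1$ on $\operatorname{supp}v_0$. Then $v_0+\varepsilon\chi\ge0$ on the neighbourhood $\{v_0>-\varepsilon\}$ of $Z$. Now mollify.

Let $\mathcal U$ be the set of $x\in Z$ such that $H[e,e]\ge c>0$ in a neighbourhood of $x$, for some unit vector $e$. It is relatively open in $Z$. By Lemma 1 it contains every point of $Z$ where $H$ has rank one.

**Lemma 5.** *Every $x_0\in\mathcal U$ has an open neighbourhood $O\Subset\omega$ such that $\inf_{Z\cap O}F>0$, and every $z\in\mathcal K$ with compact support in $O$ is an $H^2$-limit of tame functions supported in $O$.*

*Proof.* Rotate so that $\partial_d^2w\ge c$ on a cube around $x_0$. On this cube,
$$\Psi(x)=(x_1,\dots,x_{d-1},\partial_dw(x))$$
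is bi-Lipschitz onto an open set, and it maps $Z$ into the hyperplane $\{\xi_d=0\}$. Let $B$ be a small ball centred at $\Psi(x_0)$, and put $O=\Psi^{-1}(B)$. Then $F\ge c$ on $Z\cap O$.

For functions with compact support in $O$, the map $z\mapsto\tilde z=z\circ\Psi^{-1}$ preserves $H^2$ in both directions, with equivalent norms. To see this, use
$$\nabla z=(D\Psi)^T(\nabla\tilde z)\circ\Psi,\qquad(\nabla\tilde z)\circ\Psi=(D\Psi)^{-T}\nabla z .$$
Both matrices are bounded, and their gradients are bounded by $C|D^3w|$. By the second inequality in (9), multiplication by them is bounded on $H^1_0(O)$.

Split $\tilde z=\tilde z_{\rm o}+\tilde z_{\rm e}$ into its odd and even parts with respect to $\xi_d$.

The odd part is an $H^2$-limit of odd functions in $C_c^\infty(B)$. Each of these has the form $\xi_d\gamma(\xi)$ with $\gamma\in C_c^\infty(B)$. Its pullback $(\gamma\circ\Psi)\,\partial_dw$ is tame.

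The even part agrees with $\tilde z$ on $\{\xi_d=0\}$. So it vanishes on the compact set $E=\Psi(S\cap\overline O)$, and its pullback lies in $\mathcal K$. Suppose $\tilde z_{\rm e}$ is differentiable at $\xi\in E$ with nonzero gradient. By evenness this gradient lies in $\{\xi_d=0\}$. Hence $E$ is tangent at $\xi$ to a $(d-2)$-dimensional subspace.

By (T2) and (T3), it follows that $\nabla\tilde z_{\rm e}=0$ q.e. on $E$. Now (T4) gives $\eta_k\tilde z_{\rm e}\to\tilde z_{\rm e}$ in $H^2$. The pullbacks of $\eta_k\tilde z_{\rm e}$ lie in $\mathcal K$ and have compact support in $O\setminus S$. Apply (O). ∎

**Proof of Theorem 2(b).** The set $E=S\setminus\mathcal U$ is compact. At each of its points, $H$ has rank zero or rank at least two. The points of rank at least two form a polar set. On the points of rank zero, $\nabla z=0$ q.e., by Lemma 3(i) and the hypothesis on $G$.

Thus (T4) applies to $z$ and $E$. The functions $\eta_kz$ lie in $\mathcal K$. Since $z=0$ on $S$, we have $\nabla(\eta_kz)=\eta_k\nabla z$ $\mu$-a.e., and so $\sigma(\eta_kz)\le\sigma(z)$. By lower semicontinuity of $\sigma^+$, we may therefore assume $S\cap\operatorname{supp}z\subset\mathcal U$.

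Cover $S\cap\operatorname{supp}z$ by neighbourhoods $O_1,\dots,O_n$ from Lemma 5. Together with $\omega\setminus S$, they cover $\operatorname{supp}z$. A nonnegative partition of unity splits $z$ into elements of $\mathcal K$ supported in these sets.

By Lemma 5 and (O), there are tame $z^k\to z$ in $H^2$ whose gradients vanish on $S\setminus\bigcup_iO_i$. On $S\cap\bigcup_iO_i$, the function $F$ has a positive lower bound. So (9) gives $\sigma(z^k)\to\sigma(z)$. By Lemma 4,
$$\sigma^+(z)\le\liminf\sigma^+(z^k)\le\sigma(z).\qquad∎$$

## 7. Proof of Theorem 1

**First-order conditions.** The map $y\mapsto-\Delta y+\varphi(y)$ is a $C^1$ bijection from $V$ to $L^2$ with invertible derivative. So $u\mapsto y_u$ is $C^1$.

Let $\omega\Subset\Omega$ be a neighbourhood of $Z$ on which (S) holds. Take $0\le\chi\in C_c^\infty(\omega)$ with $\chi=1$ near $Z$. For small $\varepsilon>0$, the control $\bar u+\varepsilon(-\Delta\chi+\varphi'(\bar y)\chi)$ satisfies the bounds, and $\bar y+\varepsilon\chi>\psi$ on $\overline\Omega$. This is the linearized Slater condition. The multiplier rule [4, Theorem 3.9], applied in $\bar u+L^\infty$, shows that a local minimizer is a KKT point.

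**Reduction to (3).** In $\omega$ we have $\lambda=0$, that is, $p=\nu(\Delta\bar y-\varphi(\bar y))$. So (1) reads $\mathcal E(\bar y)=\mu$ there. Write $\mathcal E(y)=\nu\Delta^2y+\mathcal E_0(y)$, where
$$\mathcal E_0(y)=L_y(\cdot,y)-2\nu\varphi'(y)\Delta y-\nu\nabla(\varphi'(y))\cdot\nabla y+\nu\varphi'(y)\varphi(y).$$
Then
$$\Delta^2w=\mu/\nu+f,\qquad \nu f=-\mathcal E(\psi)+\mathcal E_0(\psi)-\mathcal E_0(\bar y).\tag{12}$$
Since $|\nabla(\varphi'(\bar y))|\le C|\nabla\bar y|$ and $\nabla\bar y\in L^4$, we have $f\in L^2(\omega)$. Lemma 1 gives $\bar y\in C^{1,1}_{\rm loc}(\omega)$. After shrinking $\omega$ and the support of $\chi$, we have $f\in L^\infty(\omega)$. Theorem 2 now applies. The factor $1/\nu$ is harmless, because $q_t$ and $\sigma$ are both linear in $\mu$.

**Proof of (d).** At $x\in G$, the functions $w$, $\nabla w$ and $H$ are continuous and vanish. If $\varphi\in C^2$ or $\psi$ is constant, it follows that $\mathcal E_0(\psi)-\mathcal E_0(\bar y)$ has essential limit zero at $x$. By (12), $f$ is bounded above by a negative constant near $x$. This contradicts Lemma 3(ii).

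**An expansion.** Let $u_n=\bar u+t_nh_n$ be feasible, with $t_n\downarrow0$ and $h_n\rightharpoonup h$ in $L^2$. Then $z_n=(y_{u_n}-\bar y)/t_n$ converges to $z_h$ weakly in $V$ and uniformly.

Let $r^L_n$ and $r^\varphi_n$ be the first-order Taylor remainders of $L$ and $\varphi$ at $\bar y$ with increment $t_nz_n$. Testing (1) with $t_nz_n$ gives
$$J(u_n)-J(\bar u)=t_n\!\int z_n\,d\mu+t_n\!\int_\Omega\lambda h_n\,dx+\frac{\nu t_n^2}2\|h_n\|_{L^2}^2+\int_\Omega(r_n^L-p\,r_n^\varphi)\,dx.$$
By dominated convergence,
$$\frac{2(J(u_n)-J(\bar u))}{t_n^2}=q_{t_n}(z_n)+\frac2{t_n}\int_\Omega\lambda h_n\,dx+\nu\|h_n\|_{L^2}^2+B(z_h)+o(1),\tag{13}$$
where $B(z)=\int_\Omega[L''(x,\bar y;z)-p\,\varphi''(\bar y;z)]\,dx$.

**Proof of (a).** We use the standard contradiction argument. If quadratic growth fails, there is a sequence as above with $\|h_n\|_{L^2}=1$ for which the left side of (13) has limit superior at most zero.

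The first two terms on the right are nonnegative, and hence bounded. The weak limit $h$ satisfies the sign conditions in $\mathcal C$. Also $\lambda h\ge0$ and $\int\lambda h=0$, so $\lambda h=0$. Theorem 2(a) gives $h\in\mathcal C$ and
$$\sigma(z_h)+\nu+B(z_h)\le0 .$$
Since $\|h\|_{L^2}\le1$, we get $Q(h)\le0$, and thus $h=0$. But then $\nu\le0$, a contradiction.

**Proof of (b).** We may assume $\sigma(z_h)<\infty$. Let $h^t$ be $h$ truncated at $\pm t^{-1/2}$, and let $u_t^0$ be the pointwise projection of $\bar u+th^t$ onto $[\alpha,\beta]$. Then
$$(u_t^0-\bar u)/t\to h\text{ in }L^2,\qquad\lambda(u_t^0-\bar u)=0,\qquad\|u_t^0-\bar u\|_{L^\infty}\le\sqrt t .$$
Put $\delta_t=y_{u^0_t}-\bar y$. Then $\delta_t/t\to z_h$ in $V$. Moreover $\delta_t$ and $\Delta\delta_t$ tend to zero uniformly, so $\nabla\delta_t\to0$ locally uniformly.

Let $\zeta_t$ be the family given by Theorem 2(b) for $\chi z_h$. Define
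$$y_t=\bar y+(1-\chi)\delta_t+t\zeta_t,\qquad u_t=-\Delta y_t+\varphi(y_t).$$
Then $(u_t-\bar u)/t\to h$ in $L^2$ and $\|u_t-\bar u\|_{L^\infty}\to0$. Outside $\omega$ we have $u_t=u_t^0$. By (S), $u_t$ therefore satisfies the control bounds for small $t$, and $\lambda(u_t-\bar u)=0$.

Near $Z$ we have $y_t-\psi=w+t\zeta_t\ge0$. Elsewhere $w$ has a positive lower bound. So $u_t$ is feasible for small $t$. By (13),
$$2(J(u_t)-J(\bar u))/t^2\to Q(h).$$
Together with (2), this proves (b). Part (c) follows from (a) and (b). ∎

## 8. Proof of Theorem 3(a)

The sign condition implies $G=\emptyset$ by Lemma 3(ii).

In this section and the next, $q_t$ includes the constraint on all of $\Omega$. The quotient $z_t=(Y(g+th)-Y(g))/t$ minimizes
$$I_t(z)=\tfrac12\|z\|_V^2+\tfrac12q_t(z)-\langle h,z\rangle .$$
Since $I_t(z_t)\le I_t(0)=0$, both $\|z_t\|_V$ and $q_t(z_t)$ are bounded. We now use the usual argument linking epi-convergence and differentiability [13].

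The functional $I$ in (4) is strictly convex and coercive. It is lower semicontinuous by (9) and Fatou's lemma. Let $z^*$ be its minimizer over $\mathcal K\cap V$.

Take a cutoff $\chi\in C_c^\infty(\omega)$ equal to one near $Z$. Apply Theorem 2(b) to $\chi z^*$ and add $(1-\chi)z^*$. This gives $z_t^*\to z^*$ in $V$ with $q_t(z_t^*)\to\sigma(z^*)$. Hence $\limsup I_t(z_t)\le I(z^*)$.

By Theorem 2(a), every weak limit point $z$ of $z_t$ lies in $\mathcal K$ and satisfies $I(z)\le I(z^*)$. So $z_t\rightharpoonup z^*$. The same inequalities force $\|z_t\|_V\to\|z^*\|_V$, so the convergence is strong. ∎

The same proof gives $z_{t_n}\to z^*$ along any sequence $t_n$ for which $z^*$ has such a recovery sequence, whether or not $G$ is polar.

## 9. Sharpness

### The construction

Let $\Omega=(-3,3)^2$. Let $K\subset[0,1]$ be compact and nowhere dense, with $0,1\in K$. On $[0,1]\setminus K$ let $D$ be a regularized distance to $K$ [20, Chapter VI]. It is smooth, comparable to $\operatorname{dist}(\cdot,K)$, and satisfies $|D^{(j)}|\le C_jD^{1-j}$. Put $D=0$ elsewhere. The functions
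$$A=e^{-1/D},\qquad\rho=e^{-1/D^4},$$
extended by zero, belong to $C^\infty(\mathbb R)$. Choose three further smooth functions:

- $b\ge0$, vanishing exactly on $[0,1]$;
- $\chi$ with values in $[0,1]$, supported in $(-2,2)$ and equal to one on $[-\frac32,\frac32]$;
- $W$ even, vanishing to infinite order at $0$, and positive elsewhere.

Set
$$\bar y=\tfrac1{12}\rho(x_1)\chi(x_2)|x_2|^3,\qquad\psi=-b(x_1)-\tfrac12A(x_1)x_2^2-W(x_2).$$
Then $\Delta^2\bar y=\mu+g$, where $\mu=\rho\,dx_1$ on the $x_1$-axis and $g$ is Lipschitz. We have
$$Z=S=[0,1]\times\{0\},\qquad G=K\times\{0\},\qquad\sigma(z)=\int_{[0,1]\setminus K}|\nabla z(x_1,0)|^2\,\frac\rho A\,dx_1 .$$
Thus $\bar y=Y(g)$ for $\kappa=0$. The cone $\mathcal K$ is a subspace, and $\sigma$ is a bounded quadratic form. None of $\bar y,g,\mu,\mathcal K,\sigma$ depends on $W$.

Put $z^0=x_2\chi(x_1)\chi(x_2)\in\mathcal K$, and
$$m(r)=\min_{s\in[0,1]}\int_{s-r}^{s+r}\rho>0,\qquad\tau(\delta)=\delta^2m(\delta^4).$$
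The function $\tau$ is continuous and strictly increasing, with $\tau(0+)=0$.

**Claim 1.** *Let $\delta_n\downarrow0$, $t_n=\tau(\delta_n)$ and $W(\delta_n)\le\delta_n^2t_n$. If $z_n\rightharpoonup z$ in $V$ and $q_{t_n}(z_n)$ is bounded, then $\partial_2z(\cdot,0)=0$ a.e. on $K$.*

*Proof.* The $z_n$ are uniformly $\frac12$-Hölder and nonnegative on $S$. So for $s\in[0,1]$,
$$(z_n(s,0)-C\delta_n^2)\,m(\delta_n^4)\le\int z_n\,d\mu\le Ct_n .$$
Hence $z_n\le C\delta_n^2$ on $S$. For $s\in K$, feasibility gives $z_n(s,\pm\delta_n)\ge-\delta_n^2$. Therefore
$$\frac{z_n(s,\pm\delta_n)-z_n(s,0)}{\delta_n}\ge-C\delta_n\qquad(s\in K).$$
Since $\partial_2z_n\rightharpoonup\partial_2z$ in $H^1$, these quotients converge weakly in $L^2(0,1)$ to $\pm\partial_2z(\cdot,0)$. ∎

**Claim 2.** *Let $s_n\downarrow0$, $t_n=e^{-1/s_n}$ and $W\ge t_n$ on $[s_n,1]$. Then there are $z_n\to z^0$ in $H_0^2(\Omega)$ with $q_{t_n}(z_n)\to\sigma(z^0)$.*

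*Proof.* Write $s=s_n$ and $t=t_n$. Put
$$\vartheta=\chi(D/s^{1/3}),\qquad\ell=s\vartheta+(1-\vartheta)\frac t{2A},\qquad z_n=(x_2+\ell(x_1))\chi(x_1)\chi(x_2).$$
The first term of $\ell$ is $O(s^{1/3})$ in $C^2$. The second is $O(s^{-C}\exp(s^{-1/3}-s^{-1}))$ in $C^2$. So $z_n\to z^0$.

For $|x_2|\le1$ we have $w+t(x_2+s)\ge0$, by the assumption on $W$. Where $A>0$, completing the square gives $w+t(x_2+t/(2A))\ge0$. Taking a convex combination shows $w+tz_n\ge0$ near $Z$, and hence everywhere for large $n$. Finally,
$$q_t(z_n)=\frac{2s}t\int\vartheta\rho+\int(1-\vartheta)\frac\rho A\ \longrightarrow\ \sigma(z^0),$$
because $\rho\le\exp(-s^{-4/3}/16)$ on the support of $\vartheta$. ∎

### Proof of Theorem 3(b)

Let $K$ have positive length. Take $\eta\in C_c^\infty(\frac12,2)$ with $0\le\eta\le1$ and $\eta(1)=1$. Set
$$W(x_2)=e^{-1/|x_2|}\Big(1-\sum_n(1-\varepsilon_n)\,\eta(|x_2|/\delta_n)\Big).$$
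Starting from $\delta_1=\frac14$, choose the parameters in the following order:

1. $\varepsilon_n\in(0,1)$ with $\varepsilon_n\le\delta_n^2\tau(\delta_n)$;
2. $s_n<\delta_n/2$ with $e^{-1/s_n}\le\min_{[\delta_n/2,1]}W$;
3. $\delta_{n+1}<s_n/2$.

Then $W$ is smooth, vanishes to infinite order at $0$, and satisfies the hypotheses of both claims.

Let $h\in V^*$ be the derivative of $\frac12\|\cdot\|_V^2+\frac12\sigma$ at $z^0$, so that $z^0$ minimizes (4). By Claim 2 and Section 8, the difference quotients of $Y$ in direction $h$ converge to $z^0$ along $t=e^{-1/s_n}$.

By Claim 1, every weak limit point $z$ of the quotients along $t=\tau(\delta_n)$ has $\partial_2z(\cdot,0)=0$ a.e. on $K$. But $\partial_2z^0(\cdot,0)=1$ on $K$. So the directional derivative does not exist. ∎

### Sharpness of Theorem 1

Take $\nu=1$, $\varphi=0$, no control bounds, and
$$L(x,y)=-g(x)y-\tfrac\gamma2\mathbf 1_B(x)\,(y-\bar y(x))^2,$$
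where $B\subset\Omega$ is a ball and $\gamma>0$. Then $\bar u=-\Delta\bar y$ is a KKT point. Regard $\mathcal K$ as a subspace of $V=H^2\cap H^1_0$, with the Hilbert norm $\|z\|_*^2=\|\Delta z\|_{L^2}^2+\sigma(z)$. Then
$$Q(h)=\|z_h\|_*^2-\gamma\int_Bz_h^2\,dx.$$
As $B$ shrinks to a point $P$, the average of $z^2$ over $B$ tends to $z(P)^2$, uniformly on bounded subsets of $V$.

*The term $\sigma$ cannot be omitted.* Let $K=\{0,1\}$, so that $G$ is polar. For some $P\in\Omega$, evaluation at $P$ has strictly smaller norm on $(\mathcal K,\|\cdot\|_*)$ than on $(\mathcal K,\|\Delta\cdot\|_{L^2})$. Otherwise $\sigma$ would vanish on the Riesz representers of all point evaluations. These span a dense subspace of $\mathcal K$, contradicting $\sigma(z^0)>0$.

We can therefore choose $B$ and $\gamma$ so that $Q>0$ on $\mathcal C\setminus\{0\}$, while $Q(h)-\sigma(z_h)<0$ for some $h\in\mathcal C$. So quadratic growth holds although the classical Hessian is negative in a critical direction.

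*The condition on $G$ cannot be omitted.* Let $K$ have positive length. Choose $W$ with $W(\delta)\le\delta^2\tau(\delta)$ for all small $\delta$, for example as a sum of small dyadic bumps. Then Claim 1 applies to every sequence $t_n\downarrow0$. The proof of Theorem 1(a) therefore needs positivity of $Q$ only for $z_h$ in the proper closed subspace
$$\mathcal K_1=\{z\in\mathcal K:\ \partial_2z(\cdot,0)=0\text{ a.e. on }K\}.$$

Take $z^1\in\mathcal K\setminus\{0\}$ orthogonal to $\mathcal K_1$ with respect to $\|\cdot\|_*$, and a point $P$ with $z^1(P)\ne0$. Evaluation at $P$ has strictly smaller norm on $\mathcal K_1$ than on $\mathcal K$. For suitable $B$ and $\gamma$, the form $\|z\|_*^2-\gamma\int_Bz^2$ is positive definite on $\mathcal K_1$ and takes a negative value on $\mathcal K$. So $\bar u$ satisfies quadratic growth, and yet $Q(h)<0$ for some $h\in\mathcal C$.
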